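\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{para}[1]
 {\par\medskip\refstepcounter{lemma}\noindent\textbf{\thelemma\ #1}\ \ignorespaces}
 {\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\PM}{\mathbf{PM}}
\newcommand{\Fix}{\mathbf{Fix}}
\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\typ}{\operatorname{typ}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Id}{\operatorname{Id}}
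\newcommand{\id}{\operatorname{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\con}{\rightsquigarrow}
\DeclareMathOperator*{\colim}{colim}

\title{Infinite zoom complexes and the fixpoints\\ of the Baez-Dolan construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kock, Joyal, Batanin and Mascari described the finite iterates of the
Baez-Dolan construction on the trivial monad by zoom complexes, and found one
non-empty fixpoint, the stable opetopes. We extend their description to
infinite iteration and determine all fixpoints and periodic points, both for
polynomial monads and for $\infty$-operads. The fixpoints are exactly the
presheaves on a category of germs of infinite zoom complexes. The polynomial
ones are the presheaves of sets on which symmetries act freely. We also
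classify, up to equivalence, the monads that are $k$-fold Baez-Dolan
constructions for every $k$. It follows that a greatest fixpoint exists over
groupoids but not over sets, that there are continuum many minimal fixpoints,
and that every period occurs.
\end{abstract}

\section*{Introduction}

The Baez-Dolan construction \cite{BD} turns an operad $P$ into an operad $P^+$
whose types are the operations of $P$ and whose operations are the $P$-trees.
Its iterates on the trivial monad $\Id$ define the opetopes. The main theorem
of Kock, Joyal, Batanin and Mascari \cite[3.13]{KJBM} computes these iterates:
an opetope is a finite sequence of trees, each recording a nesting of spheres
drawn on the previous one, with a prescribed beginning. Such sequences are
called zoom complexes. The same paper shows that the union $P^\infty$ of the
iterates, the monad of stable opetopes, satisfies $P^+\cong P$, and is the
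least pointed solution of this equation \cite[4.6]{KJBM}.

Opetopes have since been described by chain complexes \cite{Steiner}, by
syntax \cite{CHM}, by polygraphs \cite{HoThanh} and by elementary axioms
\cite{Uemura}. The construction itself has been carried over to polynomial
monads in groupoids by Kock \cite{KockBD}, and there are versions for other
kinds of shapes \cite{Berger,Kern}. These works concern finitely many
applications of the construction. To our knowledge, the other solutions of
$P^+\cong P$ have not been determined.

We determine them here. The idea is to drop the prescribed beginning and to let
a zoom complex have no beginning at all:
$$
\cdots \con x_{-2}\con x_{-1}\con x_0 .
$$
Keeping only what happens near $-\infty$ gives a category $\G$ of \emph{germs}.
Our main result (Theorem~\ref{main}) is an equivalence
$$
\{\text{$\infty$-operads $P$ with an equivalence $P^+\simeq P$}\}
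\ \simeq\ \{\text{presheaves of spaces on $\G$}\},
$$
together with its analogues for periodic points and for two-sided infinite
orbits. There is no pointedness or finiteness hypothesis. The polynomial monads
of \cite{KJBM} correspond to the presheaves of sets on which the symmetries of
germs act freely. The stable opetopes correspond to the one-point presheaf
supported on the simplest germ.

The classification does not depend on choosing the equivalence $P^+\simeq P$.
A monad that is a $k$-fold Baez-Dolan construction for every $k$ comes from an
essentially unique presheaf on the degree-zero part of $\G$, and the
construction acts on this presheaf by a shift (Theorem~\ref{intrinsic}). There
turn out to be many solutions. Continuum many pairwise non-isomorphic countable
polynomial monads are minimal fixpoints, every period occurs, and the category
of graphs embeds fully in the category of polynomial fixpoints.

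Our combinatorial input is the slice-twice theorem \cite[3.6]{KJBM}, which we
read as a generic factorisation in the sense of Weber \cite{Weber}. We use
Kock's polynomial account of trees \cite{KockTrees} and the analytic monads of
Gepner, Haugseng and Kock \cite{GHK}. The greatest fixpoint is obtained by the
dual of Ad\'amek's iteration \cite{Adamek}. That the fixpoints of a suitable
endofunctor of a topos form a topos is an idea of Leinster \cite{LeinsterJT}
and Garner \cite{Garner}. Polynomial monads do not form a topos, and our task
is to move the problem into one and to find the site. Cells of unbounded
negative dimension occur in the globular setting in Lessard's work
\cite{Lessard}. Lemma~\ref{loc} adapts an argument of Walde \cite{Walde}.

\bigskip

Section~\ref{Sec:germs} is combinatorial: it defines the category of germs and
computes its slices. Section~\ref{Sec:BD} extends the Baez-Dolan construction
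to analytic monads. Section~\ref{Sec:fix} proves the main theorem, and
Section~\ref{Sec:cancel} shows that the presheaf can be recovered from the bare
monad. Section~\ref{Sec:ex} works out examples. From Section~\ref{Sec:BD} on we
use the language of $\infty$-categories \cite{HTT}, and all limits and colimits
are homotopy limits and colimits.

\section{Germs of zoom complexes}\label{Sec:germs}

\subsection*{The category of constellations}

\begin{para}{Trees.}\label{trees}
Trees are finite, rooted and non-planar, and may have leaves and null-dots
\cite[1.14]{KJBM}. We take them from a small set of representatives. We write
$\eta$ for the unit tree, $C_n$ for the corolla with $n$ leaves, and $L_n$ for
the linear tree with $n$ dots. The edges of $T$ form a poset $E(T)$ whose
greatest element is the root.

A \emph{polynomial monad} is always finitary and over sets. These form a
category $\PM$, on which $P\mapsto P^+$ is a functor \cite[4.3--4.4]{KJBM}. We
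identify a tree $T$ with the polynomial monad it generates freely, whose types
are the edges and whose operations are the subtrees. A morphism $T\to P$ is
then a $P$-tree with underlying tree $T$, and the trees span a full subcategory
$\Omega\subset\PM$, the dendroidal category \cite{KockTrees}.

We use the following standard facts. A map in $\Omega$ is determined by its
effect on edges, which is monotone. Two edges with the same image are joined by
a linear subtree all of whose edges have that image. A $P$-tree has no
non-trivial automorphism; we refer to this as \emph{rigidity}. A map in
$\Omega$ is \emph{active} if it sends the whole tree, as an operation, to the
whole tree. An active map sending dots to dots is invertible.
\end{para}

\begin{para}{Constellations.}
A \emph{constellation} $c:T\con M$ is a nesting of spheres drawn on the tree
$T$, each cutting out a subtree, together with the tree $M$ that records the
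nesting. Formally \cite[1.18]{KJBM}, one subdivides $T$ by white dots, which
stand for the null-spheres. One then gives bijections from the dots of $T$ to
the leaves of $M$, and from the white dots to the null-dots of $M$. For each
dot of $M$, the leaves and null-dots at or above it must correspond to a
connected set of dots in the subdivided tree.

Thus each edge $m$ of $M$ is a dot of $T$ or a sphere. Let $T_m\subset T$ be
the corolla at that dot, or the subtree cut out by that sphere. Taking the root
of $T_m$ defines a monotone, root-preserving map
$$
t:E(M)\longrightarrow E(T).
$$
\end{para}

\begin{para}{The slice-twice theorem.}
A constellation $c:T\con M$ and a decoration $d:T\to P$ make $M$ into a
$P^+$-tree. The edge $m$ is decorated by the composite of the $P$-tree $T_m$,
and each dot by the $P$-tree seen in the corresponding layer. The composite of
this $P^+$-tree is the $P$-tree $(T,d)$. The recipe is natural in $P$, so the
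decoration is $d^+c$, where $c:M\to T^+$ also denotes the decoration obtained
for $d=\id_T$.

By \cite[3.6]{KJBM}, this recipe is a bijection from isomorphism classes of
decorated constellations to isomorphism classes of $P^+$-trees. In view of
rigidity, we can state this as follows.
\begin{itemize}
\item[(F)] \emph{Every morphism $M\to P^+$ is of the form $d^+c$, for a
constellation $c:T\con M$ and a morphism $d:T\to P$. Two such factorisations
are related by a unique isomorphism of constellations that is the identity on
$M$ and commutes with the maps to $P$.}
\end{itemize}
\end{para}

\begin{para}{Morphisms of constellations.}
A morphism from $c':T'\con M'$ to $c:T\con M$ is a pair of maps
$\beta:T'\to T$ and $\alpha:M'\to M$ in $\Omega$ with $\beta^+c'=c\alpha$. This
defines a category $\K$ with two projections
$$
\Omega\xleftarrow{\ u\ }\K\xrightarrow{\ p\ }\Omega,\qquad u(c)=T,\quad p(c)=M.
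$$
By (F), its isomorphisms are the usual isomorphisms of constellations. By
rigidity of the $T^+$-tree $M$, an automorphism $(\beta,\alpha)$ is determined
by $\beta$.
\end{para}

\begin{lemma}\label{K}
The functor $p$ is fibred in groupoids. For every morphism $(\beta,\alpha)$ of
$\K$:
\begin{itemize}
\item[(i)] $\beta(T'_m)=T_{\alpha(m)}$ for all edges $m$, and hence
$\beta t=t\alpha$;
\item[(ii)] if $\alpha$ preserves the root, then $\beta$ is active;
\item[(iii)] if $\alpha$ is active, then $\beta$ is invertible.
\end{itemize}
\end{lemma}

\begin{proof}
Given $c$ and $\alpha$, factoring $c\alpha$ by (F) provides a lift of $\alpha$.
To see that every $(\beta,\alpha):c'\to c$ is cartesian, let
$(\gamma,\alpha\delta):c''\to c$ be given, and factor
$c'\delta=\varepsilon^+c_1$. Then $(\beta\varepsilon)^+c_1=\gamma^+c''$, so by
(F) we may assume $c_1=c''$ and $\beta\varepsilon=\gamma$. Thus
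$(\varepsilon,\delta)$ is the required lift of $\delta$. By (F), any other is
$(\varepsilon\varphi,\delta)$ for an automorphism $\varphi$ with
$\gamma\varphi=\gamma$, and $\varphi=\id$ by rigidity.

Statement (i) is the equation $\beta^+c'=c\alpha$ evaluated on an edge, and
(ii) is the case where this edge is the root. For (iii), the composites of the
$T^+$-trees $c$ and $c\alpha$ are the $T$-trees $(T,\id)$ and $(T',\beta)$. If
$\alpha$ is active these composites agree, so $\beta$ is invertible.
\end{proof}

Restriction along a subtree $M'\subset M$ is easy to draw. One keeps the inside
of the sphere given by the root of $M'$, and contracts to dots the spheres
given by its leaves. Indeed, this does not change the layers belonging to $M'$.

\subsection*{Germs}

\begin{para}{Infinite zoom complexes.}
For $N\in\Z$, let $\A_N$ be the category of sequences of constellations
$$
x=(\cdots\con x_{N-2}\con x_{N-1}\con x_N).
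$$
A morphism is a family of maps $f_n:x_n\to y_n$ such that each $(f_{n-1},f_n)$
is a morphism in $\K$. We have $\A_{N+1}=\A_N\times_\Omega\K$, and we write
$\tau:\A_{N+1}\to\A_N$ for truncation.

Applying Lemma~\ref{K} repeatedly from the top down shows that $x\mapsto x_N$
makes $\A_N$ fibred in groupoids over $\Omega$. If $U$ is a subtree or an edge
of $x_n$, we write $x|U$ for the restriction to $U$ of the truncation
$x_{\le n}$.
\end{para}

\begin{para}{The category of germs.}\label{germs}
The objects of $\G$ are the infinite zoom complexes, with any top index. A
morphism $x\to y$ of \emph{degree} $k\in\Z$ is a family of maps
$f_n:x_n\to y_{n+k}$, defined for all sufficiently negative $n$, whose
consecutive pairs are morphisms in $\K$. Two families of the same degree are
identified if they agree for all sufficiently negative $n$. Degrees add under
composition.

For $r\ge0$, let $\G_r\subset\G$ have the same objects, and the morphisms with
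degree in $r\Z$. So $\G_1=\G$. By construction $\G_0$ is equivalent to the
colimit of the $\A_N$ along truncation. The group $\Z$ acts on $\G_0$ by
reindexing, and $\G_r$ is the Grothendieck construction of the action of $r\Z$.

A \emph{symmetry} of $x$ is an automorphism of degree $0$. An automorphism of a
constellation is determined on its underlying tree, so the symmetry group of
$x$ is the increasing union of the groups $\Aut_{\A_n}(x_{\le n})$ as
$n\to-\infty$. A presheaf $F$ on $\G_r$ is \emph{rigid} if each $F(x)$ is a set
on which the symmetries of $x$ act freely.
\end{para}

\begin{lemma}\label{invert}
A morphism $f$ of $\A_N$ for which $f_N$ preserves the root becomes invertible
in $\G_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{K}, $f_{N-1}$ is active, and $f_n$ is invertible for $n\le N-2$.
\end{proof}

The morphisms into a germ $y$ can be read off from the countable poset
$$
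\Lambda(y)=\colim\big(E(y_N)\xrightarrow{t}E(y_{N-1})\xrightarrow{t}\cdots\big).
$$
By Lemma~\ref{K}(i), $\Lambda$ is a functor. For $f:x\to y$, the class of
$f_n(\rt)$ does not depend on $n$. Call it $\lambda(f)\in\Lambda(y)$.

\begin{prop}\label{slices}
For every $r\geq 0$, the assignment $\lambda$ is an equivalence
$\G_r/y\simeq\Lambda(y)$. In particular every morphism of germs is a
monomorphism, and representable presheaves are rigid.
\end{prop}

\begin{proof}
After reindexing domains we may assume $r=0$. The assignment is a functor,
since $\Lambda(g)$ is monotone for every $g$ and the root is the greatest edge.

Let $f:x\to y$, and put $e=f_n(\rt)$. The restriction of $x$ to the root of
$x_n$ is isomorphic to $x$ by Lemma~\ref{invert}. It is also isomorphic to
$y|e$, by uniqueness of cartesian lifts. So $f$ is isomorphic over $y$ to
$y|e\to y$. It follows that $\lambda$ is a bijection on isomorphism classes.

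Let $a\le b$ be edges of $y_n$, and let $U$ be the subtree consisting of $b$
and everything above it. Then $y|b\to y|U$ is invertible by Lemma~\ref{invert},
and $y|a$ maps to $y|U$ over $y$. Hence $\lambda$ is full.

Next we show that $\Lambda(g)$ is injective for every $g:z\to y$. Suppose
$g_n(a)=g_n(b)=e$, and let $L$ be the linear subtree joining $a$ and $b$. The
map $z|L\to y$ factors through $y|e$. Both $z|L\to y|e$ and its composite with
$z|a\to z|L$ are invertible by Lemma~\ref{invert}. So $z|a\to z|L$ is
invertible, and likewise $z|b\to z|L$. Thus $a$ and $b$ have the same class in
$\Lambda(z)$.

Finally, suppose $gh=gh'$. Then $\lambda(h)=\lambda(h')$, so $h'=h\sigma$ for a
symmetry $\sigma$. Now $g_nh_n\sigma_n=g_nh_n$ for all sufficiently negative
$n$, and $\sigma_n=\id$ by rigidity. Hence $\lambda$ is faithful.
\end{proof}

\section{The Baez-Dolan construction for analytic monads}\label{Sec:BD}

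Infinite zoom complexes can have symmetries, so they do not assemble into a
polynomial monad over sets. We therefore enlarge the setting.

\begin{para}{Analytic monads.}\label{analytic}
Let $\D=\PSh(\Omega)$ be the $\infty$-category of dendroidal spaces. We
identify $X\in\D$ with its right fibration of elements $\el(X)\to\Omega$. The
maximal $\infty$-groupoid in $\el(X)$ is the space $\tr(X)$ of $X$-trees. Its
parts over $\eta$ and over the corollas are the spaces $\typ(X)$ of types and
$\op(X)$ of operations.

We say $X$ is \emph{Segal} if $X(M)\to X(M_1)\times_{X(e)}X(M_2)$ is an
equivalence whenever an inner edge $e$ cuts $M$ into a lower part $M_1$ and an
upper part $M_2$. By \cite{GHK}, the Segal objects form the $\infty$-category
of analytic monads, which is our model for $\infty$-operads. The nerve embeds
$\PM$ fully faithfully in it, as the operads in sets with free symmetric group
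actions \cite{KockTrees}. Equivalently, \emph{the polynomial monads are the
Segal objects $X$ for which $\tr(X)$ is discrete}.
\end{para}

\begin{para}{The construction.}\label{plus}
For $X\in\D$, define $X^+$ by the right fibration
$$
\el(X^+)=\el(X)\times_{\Omega}\K\longrightarrow\K\xrightarrow{\ p\ }\Omega,
$$
where the pullback is taken along $u$. In other words $X^+=p_!u^*X$, so the
construction preserves colimits. The space $X^+(M)$ lies over the groupoid
$\K_M$ of constellations $T\con M$, with fibre $X(T)$.

A constellation whose nesting is $\eta$ is just a corolla, and one whose
nesting is a corolla is just a tree. Hence
$$
\typ(X^+)\simeq\op(X),\qquad \op(X^+)\simeq\tr(X).
$$
\end{para}

\begin{prop}\label{agree}
On polynomial monads this construction agrees naturally with that of
\cite{KJBM}. If $X$ is Segal, so is $X^+$.
\end{prop}

\begin{proof}
For a polynomial monad $P$, the rule $(d,c)\mapsto d^+c$ is a functor over
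$\Omega$ from $\el(P)\times_\Omega\K$ to the category of $P^+$-trees. It is
natural in $P$, and by (F) it is an equivalence on fibres.

Let $e$ cut $M$ into $M_1$ and $M_2$. A constellation $T\con M$ restricts to
$T/T_e\con M_1$ and $T_e\con M_2$, where $T/T_e$ is $T$ with the sphere $e$
contracted to a dot. Let $C$ be the corolla at this dot. An object of
$\K_{M_1}\times_{\K_e}\K_{M_2}$ is a pair of constellations with a bijection
between the inputs of the dot $e$ in the first and the leaves of the second.
Substituting the second into that dot is inverse to restriction, so
$\K_M\simeq\K_{M_1}\times_{\K_e}\K_{M_2}$.

The Segal map of $X^+$ lies over this equivalence, and on fibres it is
$$
X(T)\longrightarrow X(T/T_e)\times_{X(C)}X(T_e).
$$
The trees $T$ and $T/T_e$ arise by grafting the same trees to the boundary
edges of $T_e$ and of $C$ respectively. So this map is an equivalence when $X$
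is Segal.
\end{proof}

\begin{para}{Uniqueness of the extension.}
Let $\Phi$ be any functor with values in analytic monads, defined on a full
subcategory of them containing $\PM$, which extends the Baez-Dolan construction
and satisfies $\typ(\Phi X)\simeq\op(X)$ and $\op(\Phi X)\simeq\tr(X)$
naturally. These are the formulae used for groupoids in \cite{KockBD}. There is
a comparison map $X^+\simeq\colim_{T\to X}\Phi T\to\Phi X$. It is an
equivalence on types and operations, because $\typ$, $\op$ and $\tr$ preserve
colimits in $\D$. Both sides are Segal, so it is an equivalence.
\end{para}

\begin{para}{Finite iterates.}\label{finite}
By iteration of \ref{plus}, the elements of the $k$-fold construction $X^{+k}$
are the zoom complexes $T_0\con\cdots\con T_k$ equipped with a point of
$X(T_0)$. For $X=\Id$ this only requires $T_0$ to be linear, and we recover the
description of $(k+2)$-opetopes in \cite[1.20, 3.13]{KJBM}. For the terminal
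object $X=1$ there is no condition on $T_0$.
\end{para}

\section{The fixpoints}\label{Sec:fix}

\begin{para}{Towers and periodic points.}
For $r\ge1$, let $\Fix_r$ be the $\infty$-category of dendroidal spaces $X$
equipped with an equivalence $X^{+r}\simeq X$. A \emph{fixpoint} is an object
of $\Fix_1$. A \emph{tower} is a sequence $(X_N)_{N\in\Z}$ with equivalences
$X_N^+\simeq X_{N+1}$. Towers form the $\infty$-category
$$
\Fix_0=\lim\big(\cdots\xrightarrow{+}\D\xrightarrow{+}\D\xrightarrow{+}\cdots\big).
$$
We impose no Segal condition, since it will turn out to be automatic.
\end{para}

\begin{para}{The monad of a presheaf.}
Let $Z_N$ be the dendroidal space with $\el(Z_N)=\A_N$. Since
$\A_{N+1}=\A_N\times_\Omega\K$, these form a tower $Z$. For a presheaf $F$ on
$\G_r$, let $P_{F,N}\to Z_N$ correspond to the restriction of $F$ to $\A_N$,
and put $P_F=P_{F,0}$. Thus a $P_F$-tree is an infinite zoom complex
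$x\in\A_0$ together with a point of $F(x)$. In the same way the operations are
the decorated complexes in $\A_{-1}$, and the types are those in $\A_{-2}$.
Compared with \ref{finite}, a decoration of the germ has taken the place of a
decoration of the first tree.
\end{para}

\begin{theorem}\label{main}
For every $r\ge0$, this construction is an equivalence
$$
\PSh(\G_r)\simeq\Fix_r .
$$
Every $P_{F,N}$ is an analytic monad, and it is a polynomial monad if and only
if $F$ is rigid. In particular, the category of polynomial monads $P$ equipped
with an isomorphism $P^+\cong P$ is equivalent to the category of rigid
presheaves on $\G$.
\end{theorem}

\begin{proof}
\emph{The tower $Z$ is terminal.}
For $m\le N$, let $Z_{m,N}$ be the dendroidal space whose elements are the
finite complexes $x_m\con\cdots\con x_N$. Then $Z_{m,m}=1$ and
$Z_{m,N}^+=Z_{m,N+1}$. Forgetting the bottom tree is a base change of $p$, and
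hence an isofibration. So the strict limit $\A_N$ is also a homotopy limit, and
$Z_N\simeq\lim_m Z_{m,N}$. For any tower $X$ we get
$$
\Map(X,Z)\simeq\lim_N\Map(X_N,Z_N)\simeq\lim_{m\le N}\Map(X_N,Z_{m,N}).
$$
The last limit is over the poset $\{(m,N)\in\Z^2: m\le N\}$, where raising $m$
forgets a tree and raising $N$ applies $+$. The diagonal is initial in this
poset, since the diagonal elements below a given $(m,N)$ form a non-empty
chain. On the diagonal the terms are $\Map(X_m,1)$. So the limit is
contractible.

\emph{The case $r=0$.}
Slicing commutes with limits of $\infty$-categories, so
$$
\Fix_0\simeq\Fix_0/Z\simeq\lim_N\D/Z_N\simeq\lim_N\PSh(\A_N).
$$
For $X\to Z_N$ we have
$\el(X^+)=\el(X)\times_\Omega\K=\el(X)\times_{\A_N}\A_{N+1}$. The transition
functors in the last limit are therefore the restrictions $\tau^*$. Hence the
limit is $\PSh(\colim_N\A_N)\simeq\PSh(\G_0)$, because a filtered colimit of
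ordinary categories is also their colimit as $\infty$-categories. The tower
corresponding to $F$ is $(P_{F,N})_N$.

\emph{The case $r\ge1$.}
By definition, $\Fix_r$ is the limit of the diagram of shape $B\N$ given by the
endofunctor $(-)^{+r}$ of $\D$. By the pointwise formula, the right Kan
extension of this diagram along $B\N\to B\Z$ is $\Fix_0$, with the generator
acting as the shift by $r$. So $\Fix_r$ consists of the homotopy fixed points
of $r\Z$ on $\Fix_0$. The equivalence of the previous step commutes with
reindexing. Since the Grothendieck construction of a group action computes its
colimit, we obtain
$$
\Fix_r\simeq\PSh(\G_0)^{h\,r\Z}\simeq\PSh\big((\G_0)_{h\,r\Z}\big)\simeq\PSh(\G_r).
$$

\emph{The Segal condition.}
Each $Z_{m,N}$ is Segal by Proposition~\ref{agree}, and so is their limit
$Z_N$. Let $e$ cut $M$ into $M_1$ and $M_2$. The Segal map of $P_{F,N}$ lies
over that of $Z_N$. Over a complex $x$ with top tree $M$, it induces on fibres
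the map
$$
F(x)\longrightarrow F(x|M_1)\times_{F(x|e)}F(x|M_2).
$$
The inclusions $M_1\subset M$ and $e\subset M_2$ preserve the root. By
Lemma~\ref{invert}, the maps $F(x)\to F(x|M_1)$ and $F(x|M_2)\to F(x|e)$ are
equivalences. Hence so is the displayed map.

\emph{Polynomial monads.}
If $X$ is polynomial, so is $X^+$. Conversely, $\tr(X)\simeq\op(X^+)$ is a
union of components of $\tr(X^+)$, so a Segal $X$ is polynomial whenever $X^+$
is. Thus one term of a tower is polynomial if and only if all are. Now
$$
\tr(P_{F,N})\simeq\coprod_{[x]}F(x)_{h\Aut_{\A_N}(x)},
$$
the sum being over the isomorphism classes of $\A_N$. This space is discrete
exactly when each $F(x)$ is a set with a free action of $\Aut_{\A_N}(x)$. By
the description of symmetry groups in \ref{germs}, this holds for all $N$
exactly when $F$ is rigid.
\end{proof}

\begin{cor}\label{greatest}
The Baez-Dolan construction on analytic monads has a terminal fixpoint, namely
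$Z_0$. Its space of types is the groupoid of all infinite zoom complexes with a
fixed top index. Every infinite zoom complex is the image of a type of some
polynomial fixpoint.
\end{cor}

\begin{proof}
Apply the theorem to the terminal presheaf, and to the representable
presheaves, which are rigid by Proposition~\ref{slices}.
\end{proof}

\section{Recovering the presheaf from the monad}\label{Sec:cancel}

Theorem~\ref{main} classifies monads together with a tower. To classify the
monads themselves, we must show that the construction can be cancelled. Some
hypothesis is needed for this: a small category and its opposite have
isomorphic Baez-Dolan constructions.

\begin{lemma}\label{loc}
For $X\in\D$, the projection $u:\el(X^+)\to\el(X)$ is the localisation at the
class $W$ of arrows lying over active maps of $\Omega$. In particular, the
functor $\D\to\D/1^+$ given by $X\mapsto X^+$ is fully faithful.
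\end{lemma}

\begin{proof}
The functor $u$ inverts $W$ by Lemma~\ref{K}(iii). Let $\xi\in\el(X)$ lie over
$T$. Since $\el(X)/\xi\simeq\Omega/T$, the comma category $u/\xi$ is the
category $\el(T^+)$ of $T^+$-trees. Let $\B_T$ be its subcategory whose objects
are the constellations on $T$ and whose morphisms are the active maps. It has
an initial object, namely $T$ with a single sphere.

We claim that the inclusion $\B_T\to\el(T^+)$ has a left adjoint. Let $M$ be a
$T^+$-tree, with each edge $m$ decorated by a subtree $U_m\subset T$. Graft
onto each leaf $l$ a corolla decorated by the $T$-tree $U_l$. Then graft the
root of $M$ onto a corolla decorated by the $T$-tree $T/U_{\rt}$, at the input
given by the contracted dot. The resulting $T^+$-tree $\widehat M$ has its root
decorated by $T$ and its leaves by single dots. In its factorisation
$\beta^+c$, the map $\beta$ is therefore active and sends dots to dots. So
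$\beta$ is invertible, and $\widehat M$ is a constellation on $T$.

Now let $\alpha:M\to M'$ be a map of $T^+$-trees with $M'\in\B_T$. An active
extension to $\widehat M$ must send the corolla on $l$ to the whole part of
$M'$ above $\alpha(l)$. It must send the new root corolla to $M'$ with the part
above $\alpha(\rt)$ removed. The composites of these subtrees are the $T$-trees
$U_l$ and $T/U_{\rt}$. So the extension exists, and the decorations determine
it uniquely. This proves the claim.

Being a right adjoint, the inclusion of $\B_T$ is cofinal. For a presheaf $H$
on $\el(X^+)$ which inverts $W$, and any $c\in\B_T$, we obtain
$$
(u_*H)(\xi)\simeq\lim_{\B_T^{\mathrm{op}}}H\simeq H(\xi,c).
$$
Thus the counit $u^*u_*H\to H$ is an equivalence for such $H$, and the unit
$H'\to u_*u^*H'$ is an equivalence for every $H'$. So
$\el(X^+)[W^{-1}]\to\el(X)$ induces an equivalence on presheaves, and is
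therefore fully faithful. It is also essentially surjective. The last assertion
of the lemma is the full faithfulness of $u^*$ in the case $X=1$.
\end{proof}

We write $\Eq$ for the space of equivalences between two objects.

\begin{prop}\label{cancel}
If $X$ and $Y$ are double Baez-Dolan constructions, then
$\Eq(X,Y)\to\Eq(X^+,Y^+)$ is an equivalence.
\end{prop}

\begin{proof}
Fix an equivalence $f:X^+\to Y^+$. For an element $w$ of $X^+$ or $Y^+$ over a
tree $M$, let $c_w:T_w\con M$ be its image in $\K=\el(1^+)$. By the last
assertion of Lemma~\ref{loc}, the fibre over $f$ is the space of ways to make
$f$ a map over $1^+$. This is the set of natural isomorphisms
$c_w\cong c_{fw}$ that are the identity on $M$. We show that there is exactly
one.

\emph{Uniqueness.}
Consider a natural automorphism of $w\mapsto c_w$ over $\Omega$. Write
$w=(\xi,c)$, with $\xi$ over $T$. The induced automorphism of $T$ does not
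depend on $c$, because $\B_T$ is connected. For any edge $e$ we may choose $c$
with a null-sphere on $e$. This sphere is fixed, so $e$ is fixed. Hence the
automorphism is trivial.

\emph{A bijection on edges.}
Since $f$ lies over $\Omega$, it preserves $W$, and so does its inverse. By
Lemma~\ref{loc} it descends to an equivalence $\phi:\el(X)\to\el(Y)$ with
$\phi u\simeq uf$. The elements over $\eta$ are the images under $u$ of the
elements over $C_0$. The elements over corollas are the images of the elements
over $\eta$. So $\phi$ and its inverse preserve types and operations.

Write $T_\xi$ for the tree under an element $\xi$. The edges of $T_\xi$ are the
equivalence classes of objects of $\el(X)/\xi\simeq\Omega/T_\xi$ whose domain
is a type. Hence $\phi$ gives natural bijections
$$
\theta_\xi:E(T_\xi)\longrightarrow E(T_{\phi\xi}).
$$

\emph{Inputs and outputs.}
For a type $i$, let $1_i$ be its identity operation. Call $i$ \emph{reversed}
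if $\theta_{1_i}$ sends the input to the output and the output to the input.
Let $\xi$ be an operation, and $e$ an edge of it of type $i$. Insert an
identity dot on $e$ and draw one sphere around the resulting two-dot tree. This
gives an element $w$ of $X^+$ over $C_2$.

Applying $u$ to the two leaves of $w$ gives the inclusions
$\xi\to uw\leftarrow 1_i$ of the two dots. So $\phi$ takes these to the
inclusions of the two dots of $ufw$. In each two-dot tree the shared edge is
the output of one dot and an input of the other. By naturality, $\theta_\xi$
changes the status of $e$, as input or output, exactly when $i$ is reversed.

\emph{No type is reversed.}
In a double construction $R^{++}$, a type is an $R$-tree. A binary operation is
an $R$-tree with two spheres drawn on it; its output is that $R$-tree, and its
inputs are the two layers. Up to equivalence, a given type is therefore the
output of only finitely many binary operations. It is an input of infinitely
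many: put any number of identity dots below its root, and draw a sphere around
the original tree and another around everything.

If $i$ were reversed, $\phi$ would send the infinitely many inequivalent binary
operations of $X$ with an input $i$ to inequivalent binary operations of $Y$
with output $\phi(i)$. This is impossible.

\emph{Conclusion.}
We now know that $\theta$ preserves the inputs and the output of every
operation. By naturality, for any $\xi$, the bijection $\theta_\xi$ sends the
inputs and output of each dot to the leaves and root of a subtree. It is thus a
map in $\Omega$. The same holds for its inverse, so we have natural
isomorphisms of trees $\theta:T_w\to T_{fw}$.

Finally, the decoration $c_w:M\to T_w^+$ is determined by the functor
$w\mapsto T_w$. An edge $m$ is decorated by the operation $T_{w|m}\to T_w$. A
dot $a$ is decorated by the $T_w$-tree $T_{w|a}\to T_w$, whose dots are matched
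with the inputs $m$ of $a$ by the maps $T_{w|m}\to T_{w|a}$. Naturality of
$\theta$ therefore gives $\theta^+c_w=c_{fw}$, as required.
\end{proof}

For a presheaf $F$ on $\G_0$, let $F[k]$ be its composite with the functor that
raises all indices by $k$.

\begin{theorem}\label{intrinsic}
An analytic monad is a $k$-fold Baez-Dolan construction for every $k$ if and
only if it is equivalent to $P_F$ for a presheaf $F$ on $\G_0$. Moreover
$$
\Eq(F,F')\simeq\Eq(P_F,P_{F'})\qquad\text{and}\qquad P_F^{+k}\simeq P_{F[k]}.
$$
Hence, for $r\ge1$, the equivalence classes of analytic monads $P$ with
$P^{+r}\simeq P$ are in bijection with those of presheaves $F$ on $\G_0$ with
$F[r]\simeq F$. The same statements hold for polynomial monads and rigid
presheaves.
\end{theorem}

\begin{proof}
The monad $P_F$ belongs to a tower, and $P_F^{+k}\simeq P_{F,k}\simeq P_{F[k]}$.
Conversely, suppose $P\simeq R_k^{+k}$ for every $k$, and put
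$X_{-j}=R_{j+2}^{++}$ for $j\geq 0$. Both $X_{-j}$ and $X_{-j-1}^+$ are double
constructions, and both become equivalent to $P$ after $j$ further steps.
Applying Proposition~\ref{cancel} $j$ times gives $X_{-j-1}^+\simeq X_{-j}$. So
$P$ belongs to a tower, and Theorem~\ref{main} applies.

By the same theorem, $\Eq(F,F')\simeq\lim_N\Eq(P_{F,N},P_{F',N})$. All
transition maps in this limit are equivalences by Proposition~\ref{cancel}. A
periodic monad is a $k$-fold construction for every $k$, which gives the stated
bijection. The polynomial case follows from the criterion in
Theorem~\ref{main}.
\end{proof}

We make no claim here about non-invertible monad maps $P_F\to P_{F'}$.
Theorem~\ref{main} describes the maps of towers.

\section{Computing with germs --- examples}\label{Sec:ex}

\subsection*{Minimal fixpoints and periods}

\begin{para}{A family of germs.}\label{yS}
Let $S$ be a set of non-positive integers, no two of them consecutive. For
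$n\le0$ put
$$
y^S_n=\begin{cases}
L_2 & \text{if } n\in S,\\
C_2 & \text{if } n-1\in S,\\
L_1 & \text{otherwise.}
\end{cases}
$$
The constellation $L_2\con C_2$ is one sphere around both dots. Each of the
other constellations consists of one or two spheres around a single dot. These
choices are unique up to isomorphism. So there is an isomorphism
$y^S\to y^{S'}$ of degree $k$ exactly when $S+k$ and $S'$ agree near $-\infty$.

Infinitely many of the trees $y^S_n$ are linear. At such an index the map $t$
is constant and there is no non-trivial automorphism. Hence $\Lambda(y^S)$ is a
point and $y^S$ has no non-trivial symmetry. By Proposition~\ref{slices}, every
morphism into $y^S$ is invertible.

There is therefore a rigid presheaf $F_{S,r}$ on $\G_r$ whose value is a point
on the objects isomorphic to $y^S$ in $\G_r$, and is empty elsewhere. Its monad
is countable, since each of those objects arises from a reindexed truncation of
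$y^S$ by adding finitely many constellations.
\end{para}

\begin{para}{Stable opetopes.}\label{stable}
Let $o=y^\emptyset$, the complex with all trees equal to $L_1$. Consider the
complexes $x\in\A_0$ with $x_0$ linear and $x_n\cong L_1$ for $n<0$. By
Lemma~\ref{K} they are closed under restriction, and they form a copy of $\Id$
inside $Z_0$. Its $k$-fold construction consists of the complexes with $x_{-k}$
linear and $x_n\cong L_1$ for $n<-k$. The inclusions between these subobjects
are the iterates of the unique map $\Id\to\Id^+$. Their union is thus the
colimit $P^\infty$ of \cite[4.6]{KJBM}, and it consists of the complexes with
germ $o$. So $P^\infty$ is the fixpoint associated with $F_{\emptyset,1}$.
\end{para}

Call a non-empty fixpoint \emph{minimal} if it contains no smaller non-empty
fixpoint.

\begin{prop}
There are $2^{\aleph_0}$ minimal countable polynomial fixpoints that are
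pairwise non-isomorphic as monads. For every $r\ge1$ there is a countable
polynomial monad $P$ such that $P^{+k}\cong P$ if and only if $r$ divides $k$.
\end{prop}

\begin{proof}
The presheaf $F_{S,1}$ has no non-empty proper subpresheaf, so its fixpoint is
minimal. By Theorem~\ref{intrinsic}, the monads for $S$ and $S'$ are isomorphic
only if a translate of $S$ agrees with $S'$ near $-\infty$. This equivalence
relation has countable classes, and there are continuum many sets $S$.

For $r=1$ take $P^\infty$. For $r\ge2$, let $S$ consist of the non-positive
multiples of $r$. Then $F_{S,0}[k]\cong F_{S,0}$ exactly when $r$ divides $k$,
and Theorem~\ref{intrinsic} applies again.
\end{proof}

\subsection*{A symmetric germ}

\begin{para}{A self-reproducing constellation.}
Let $V$ be the tree with a ternary root dot $q$, two of whose inputs carry
unary dots $a$ and $b$. It has three dots and three leaves. Draw a sphere
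around $a$, a sphere around $b$, and the outer sphere. In brackets the nesting
is
$$
\big(\,(a)\ \ q\ \ (b)\,\big),
$$
and its tree is again $V$. Repeating this constellation gives an infinite zoom
complex $v$. Its only non-trivial symmetry exchanges $a$ and $b$ in every tree.

The image of $t:E(V)\to E(V)$ consists of the root and the output edges of $a$
and $b$, and $t$ fixes these three edges. So $\Lambda(v)$ has a greatest
element and two others. Restricting the constellation to the dot $a$ of the
nesting leaves the dot $a$ with its sphere, and similarly for $b$. Hence both
proper subobjects of $v$ are isomorphic to $o$. The full subcategory
$\mathbf J\subset\G_0$ on $o$ and $v$ therefore consists of two arrows
$o\rightrightarrows v$ and an involution of $v$ exchanging them.

A rigid presheaf on $\mathbf J$ is a set of vertices, a set of oriented edges
with a fixed-point-free reversal, and a map assigning to each oriented edge its
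origin. In other words it is a \emph{graph}, with loops and multiple edges
allowed.
\end{para}

\begin{prop}
There is a fully faithful functor $\Gamma\mapsto P_\Gamma$ from graphs to
polynomial fixpoints, which sends the graph with one vertex and no edges to
$P^\infty$. The monad isomorphisms $P_\Gamma\cong P_{\Gamma'}$ correspond
bijectively to the graph isomorphisms $\Gamma\cong\Gamma'$. In particular,
every group is the automorphism group of a polynomial monad $P$ with
$P^+\cong P$.
\end{prop}

\begin{proof}
The complexes $o$ and $v$, and the arrows of $\mathbf J$, do not depend on the
index. So the full subcategory of $\G$ on $o$ and $v$ is $\mathbf J\times B\Z$.
Regard a graph as a presheaf on it with trivial action of $\Z$. Every germ
mapping to $o$ or $v$ is isomorphic to one of them, so we can extend this
presheaf to $\G$ by the empty set. Both steps are fully faithful, and the
result is rigid. Now apply Theorem~\ref{main}, Theorem~\ref{intrinsic} and
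\ref{stable}. The last statement follows because every group is the
automorphism group of a simple graph \cite{Sabidussi}.
\end{proof}

The same germ shows that Corollary~\ref{greatest} has no counterpart over sets.

\begin{prop}
The category of polynomial fixpoints has no terminal object. Hence the
Baez-Dolan functor on $\PM$ has no terminal coalgebra.
\end{prop}

\begin{proof}
The presheaf represented by $v$ is rigid. The maps from it to a rigid presheaf
$F$ form the set $F(v)$. This set carries a free involution, so it is not a
singleton. A terminal coalgebra would be a terminal fixpoint by Lambek's lemma.
\end{proof}

\end{document}
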